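\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{subsection}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\BT}{\mathbb T}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ft}{\mathfrak t}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\av}{\mathbf m}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\bs}{\backslash}
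\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{defin}[thm]{Definition}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Fourier transform and weighted endoscopic transfer]{Fourier transform and weighted endoscopic transfer on real Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove, by a local argument, that the Fourier transforms of weighted orbital integrals on real reductive Lie algebras satisfy the identities of standard and of non-standard endoscopy.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Over a $p$-adic field, J.-L. Waldspurger deduced from the fundamental lemma that endoscopic transfer on Lie algebras commutes with the Fourier transform (\cite{W97}). C. Chen and Z. Luo proved the same statement over $\R$ by a local argument (\cite[Theorem 1.0.3]{CL}). These results concern invariant orbital integrals, while the non-elliptic terms of the trace formula involve weighted ones. For the latter, P.-H. Chaudouard obtained $p$-adic identities by a global method, assuming the weighted fundamental lemma (\cite{Ch}). That lemma is due to Chaudouard and G. Laumon for split groups (\cite{ChL}), and the general case is the subject of a recent preprint of C. Halleck-Dub\'e (\cite{HD}). H. Li has related $p$-adic identities for certain symmetric spaces (\cite{Li}). Chen and Luo ask whether their compatibility has a weighted version over $\R$, and whether it can be proved locally (\cite[\S 1]{CL}).

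This paper answers both questions affirmatively, for every real group, every Levi subgroup $M$, and every elliptic endoscopic datum of $M$. The theorem of Chen and Luo is the case $M=G$, of which we obtain a new proof. We also prove the weighted identity for non-standard endoscopy. Complex groups are included by restriction of scalars.

\subsubsection{Notation and conventions}

Groups are connected and reductive over $\R$, and $\sigma$ is complex conjugation. Gothic letters denote real Lie algebras. Under an integral sign, a group stands for its real points.

Fix a non-degenerate invariant symmetric form $\la\cdot,\cdot\ra$ on $\fg$. Through Cartan subalgebras, it determines such a form for every inner form, Levi subgroup and endoscopic group of $G$. Reductive Lie algebras carry the self-dual measures for $\psi(x)=e^{2\pi ix}$, and groups carry the measures induced by the exponential map. Put $q(X)=\frac12\la X,X\ra$. Let $\gamma(\fg)=e^{\pi i(n_+-n_-)/4}$ be the Weil constant, where $(n_+,n_-)$ is the signature. We build it into the Fourier transform on the Schwartz space $\cS(\fg)$:
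\[
\hat f(X)=\gamma(\fg)\int_\fg f(Y)\psi(\la X,Y\ra)\,dY .
\]

Let $\fg_\reg$ be the regular semisimple set, and let $\Gamma(\fg)$ and $\Sigma(\fg)$ be its sets of conjugacy classes and of stable classes. Both are locally identified with Cartan subalgebras, and so are manifolds with measures. For $X\in\fg_\reg$ with centralizer $T_X$, put
\[
D(X)=D^G(X)=|\det(\ad X|_{\fg/\ft_X})|,\qquad \varrho(X)=2+\|X\|+|\log D(X)|.
\]
The norm of a class is the infimum of the norms of its elements.

For a Levi subgroup $M$, let $\cL(M)$, $\cP(M)$ and $\cQ(M)$ be the sets of Levi subgroups containing $M$, of parabolic subgroups with Levi factor $M$, and of parabolic subgroups containing $M$. Let $\fa_M$ be the dual of $\fa_M^*=X^*(M)^\sigma\otimes\R$. We give $\fa_M^G=\fa_M/\fa_G$ the measure for which the lattice dual to
\[
\Lambda_M^G=\{\lambda\in\fa_M^*/\fa_G^*:\lambda(\alpha^\vee)\in\Z\text{ for all absolute roots }\alpha\text{ of }G\}
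\]
has covolume one.

\subsubsection{Weighted orbital integrals}

Let $v_M$ be Arthur's weight, recalled in Subsection \ref{ss:woi}. For $G$-regular $X\in\fm$ and $f\in\cS(\fg)$, put
\[
J_M^G(X,f)=D^G(X)^{1/2}\int_{T_X\bs G}f(x^{-1}Xx)\,v_M(x)\,dx .
\]
Thus $J_G^G$ is the ordinary orbital integral. Its stable version is written $J_G^\st$. The first theorem constructs the real analogues of the kernels of \cite{W95}.

\begin{thm}\label{thm:kernel}
There are unique smooth functions $\hat i_M^G(X,Y)$ of $G$-regular $X\in\Gamma(\fm)$ and $Y\in\Gamma(\fg)$ such that, for all $M\subset G$ and $f\in\cS(\fg)$,
\begin{equation}\label{eq:expansion}
J_M^G(X,\hat f)=\sum_{L\in\cL(M)}\int_{\Gamma(\fl)}\hat i_M^L(X,Y)\,J_L^G(Y,f)\,dY .
\end{equation}
Locally uniformly in $X$, one has $\hat i_M^G(X,Y)=O(\varrho(Y)^N)$ for some $N$, and the integrals converge absolutely.
\end{thm}

Write $\hat I_M^G(X,\vp)=\int\hat i_M^G(X,Y)\vp(Y)\,dY$. The distribution $f\mapsto\hat I_M^G(X,J_G^G(\cdot,f))$ is the Fourier transform of the invariant weighted orbital integral at $X$.

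\subsubsection{Fourier transform and weighted transfer}

Let $M'$ be an elliptic endoscopic datum of $M$, with element $s_M\in Z(\hat M')^\sigma$ and a transfer factor $\Delta$ that is not identically zero. Each $s\in s_MZ(\hat M)^\sigma/Z(\hat G)^\sigma$ defines an endoscopic group $G_s$ of $G$ with Levi subgroup $M'$ (\cite[\S 4]{A98}). Let $\cE_{M'}(G)$ be the finite set of $s$ for which $G_s$ is elliptic. Normalize the transfer factor $\Delta_s$ of $(G,G_s)$ so that it extends $\Delta$. Our main result is the following.

\begin{thm}\label{thm:main}
There are unique smooth functions $\hat s_M^G(X,Y)$, attached to quasi-split pairs $M\subset G$ and depending only on the stable classes of $X\in\fm$ and $Y\in\fg$, with the following property. For all $G$, $M$, $M'$ as above, all $G$-regular $X'\in\Sigma(\fm')$ and all $Y\in\Gamma(\fg)$,
\begin{equation}\label{eq:main}
\sum_{X\in\Gamma(\fm)}\Delta(X',X)\,\hat i_M^G(X,Y)=\sum_{s\in\cE_{M'}(G)}\ \sum_{Y'\in\Sigma(\fg_s)}\hat s_{M'}^{G_s}(X',Y')\,\Delta_s(Y',Y).
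\end{equation}
\end{thm}

The group $G$ need not be quasi-split, and $X'$ need not come from $\fm$; if it does not, the right side vanishes. Arthur's coefficients $\iota_{M'}(G,G_s)=[\Lambda_{M'}^{G_s}:\Lambda_M^G]^{-1}$ are absorbed by our measures on $\fa_M^G$. Define $\hat S_M^G(X,\phi)$ from $\hat s_M^G$ by integration over $\Sigma(\fg)$.

The weighted fundamental lemma suggests a notion of matching. Form a finite tree with root $G$, whose children are the $G_s$ with $s\in\cE_{M'}(G)$. The children of any other vertex $H$ are the $H_s$ with $1\ne s\in\cE_{M'}(H)$, where $M'$ is the trivial datum of itself and $H_1=H$. Let $M_H$ be $M$ at the root and $M'$ elsewhere. Call a family of Schwartz functions $(f^H)$ \emph{matching} if there are functions $S^H_{L'}$, for vertices $H$ other than the root and $L'\in\cL^H(M')$, such that
\begin{equation}\label{eq:matching}
\sum_{Y\in\Gamma(\fl)}\Delta_t(Y',Y)\,J_L^H(Y,f^H)=\sum_{s\in\cE_{L_t}(H)}S^{H_s}_{L_t}(Y')
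\end{equation}
for every vertex $H$, every $L\in\cL^H(M_H)$, every $t\in\cE_{M'}(L)$ and every $H$-regular $Y'\in\Sigma(\fl_t)$. Away from the root, the equations with $t=1$ determine the $S^H_{L'}$ recursively. They are the stable weighted orbital integrals of the family.

\begin{cor}\label{cor:main}
\begin{enumerate}
\item Let $f\in\cS(\fg)$, and let $f^s\in\cS(\fg_s)$ be any endoscopic transfers of $f$. Then
\[
\sum_{X}\Delta(X',X)\,\hat I_M^G\big(X,J_G^G(\cdot,f)\big)=\sum_{s\in\cE_{M'}(G)}\hat S_{M'}^{G_s}\big(X',J^\st_{G_s}(\cdot,f^s)\big).
\]
\item The Fourier transform of a matching family is matching.
\end{enumerate}
\end{cor}

For $M=G$ both parts reduce to \cite[Corollary 1.0.4]{CL}. The transfers in (1) always exist. We do not prove that every $f$ belongs to a matching family.

Twisted endoscopy also requires the non-standard endoscopy of \cite{W08}. Let $G_1,G_2$ be quasi-split, with Borel pairs defined over $\R$ and tori $\BT_1,\BT_2$. Let $j:X_*(\BT_1)\otimes\mathbb Q\to X_*(\BT_2)\otimes\mathbb Q$ be a $\sigma$-equivariant isomorphism that carries one Weyl group onto the other and matches the bilinear forms. The pair $\mathrm{Sp}_{2n}$, $\mathrm{SO}_{2n+1}$ is an example. Then $j$ identifies Levi subgroups and stable classes.

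\begin{thm}\label{thm:ns}
If $M_1\subset G_1$ and $M_2\subset G_2$ correspond under $j$, then $\hat s_{M_1}^{G_1}=\hat s_{M_2}^{G_2}$.
\end{thm}

The proof of Theorem \ref{thm:main} studies the difference of the two sides of \eqref{eq:main}.
\begin{itemize}
\item Descent shows that the difference vanishes unless $X$ is elliptic in $\fm$. A computation with the Laplacian then shows that it is locally a sum of exponentials.
\item The local trace formula makes the difference symmetric in $X$ and $Y$. Hence the jump relations at imaginary roots hold in both variables, and this forces the exponentials to be unitary.
\item Stationary phase shows that their coefficients vanish.
\end{itemize}
The combination of differential equations, boundary conditions and an asymptotic formula is modelled on J. Arthur's theorem for real groups (\cite{A00,A08}). Stable descent and the stabilization of the local trace formula follow the pattern of \cite{A99}. Arthur's distributions are defined with weighted characters, and we do not use his results about them. In our argument the symmetry replaces the boundary conditions at real roots, which are never computed.

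\subsubsection{Organization}

Section \ref{s:woi} treats a single group and proves Theorem \ref{thm:kernel}. Section \ref{s:endo} normalizes the transfer factors and defines the stable distributions. Section \ref{s:id} proves a uniqueness lemma and deduces the other results from it.

\section{Weighted orbital integrals}\label{s:woi}

Inductions in this section are on $\dim G$. For a maximal torus $T$, let $M_T$ be the smallest Levi subgroup containing it, and put $M_X=M_{T_X}$. Let $\Phi$ and $\Phi_M$ be the sets of absolute roots of $T$ in $G$ and in $M$, and let $r=\dim T$.

\subsection{Basic properties}\label{ss:woi}

Let $K\subset G(\R)$ be a maximal compact subgroup whose Cartan involution preserves $M$. Two such subgroups are conjugate under $M(\R)$. For $P\in\cP(M)$, let $H_P:G(\R)\to\fa_M$ be the Iwasawa projection. The weight $v_M(x)$ is the volume in $\fa_M^G$ of the convex hull of the points $-H_P(x)$. It is also the number attached in \cite[\S 6]{A81} to the $(G,M)$-family $v_P(\lambda,x)=e^{-\lambda(H_P(x))}$.

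For $L\in\cL(M)$, the sequence
\begin{equation}\label{eq:exact}
0\to\Lambda_L^G\to\Lambda_M^G\to\Lambda_M^L\to0
\end{equation}
is exact, since each lattice has a basis of Galois orbit sums of fundamental weights. Our measures are therefore multiplicative in towers, and Arthur's formulas apply to them.

For $Q=M_QN_Q\in\cQ(M)$ and $u\in C^\infty(K)$, put
\[
f_{Q,u}(X)=\int_K\int_{\fn_Q}f(k^{-1}(X+U)k)\,u(k)\,dU\,dk,\qquad f_Q=f_{Q,1},
\]
with measures adapted to the Iwasawa decomposition. This operation commutes with the Fourier transform, because $\mathfrak q^\perp=\fn_Q$ and $\gamma(\fm_Q)=\gamma(\fg)$. We use four standard facts.

\smallskip
(F1) \emph{Splitting} (\cite[Lemmas 6.3 and 8.2]{A81}). For $(G,M)$-families $c$ and $d$, one has $(cd)_M=\sum_{Q\in\cQ(M)}c_M^Qd'_Q$. Here $d'_Q$ depends only on the restriction of $d$ to $\fa_{M_Q}^*$, and $d'_G=d_P(0)$. Consequently, for $y\in G(\R)$,
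\[
J_M^G(X,f\circ\operatorname{Ad}y)=\sum_{Q\in\cQ(M)}J_M^{M_Q}(X,f_{Q,u_Q}),
\]
where $u_Q$ depends only on $Q$ and $y$, and $u_G=1$.

(F2) \emph{Descent} (\cite[\S 7]{A88}). Let $R\subset M$ be a Levi subgroup and $L\in\cL(R)$. If $\fa_M^*/\fa_G^*\to\fa_R^*/\fa_L^*$ is bijective, put $d_R^G(M,L)=[\Lambda_R^L:\Lambda_M^G]$. Otherwise put $d_R^G(M,L)=0$. For $X\in\mathfrak r$,
\[
J_M^G(X,f)=\sum_{L\in\cL(R)}d_R^G(M,L)\,J_R^L(X,f_{Q_L}).
\]
Here $Q_L\in\cP(L)$ is the group whose chamber meets $\xi+\fa_M$, for a fixed generic $\xi\in\fa_R$.

(F3) \emph{Estimates} (\cite[\S\S 1.2, 1.8]{BP}, \cite[Part I]{V}). Put $\ell(x)=1+\inf_{y\in T(\R)}\log\|yx\|$. Then $v_M(x)=O(\ell(x)^r)$, and $\ell(x)=O(\log(2+\|x^{-1}Xx\|)+|\log D(X)|)$ for $X\in\ft_\reg$. With Harish-Chandra's bound for orbital integrals, this gives for each $N$ an $N'$ such that
\[
D(X)^{1/2}\int_{T\bs G}|f(x^{-1}Xx)|\,\ell(x)^Ndx\ll\frac{(1+|\log D(X)|)^N}{(1+\|X\|)^N}\,\sup_Y\,(1+\|Y\|)^{N'}|f(Y)| .
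\]

(F4) Let $c$ be a real point of $\fm/\!/M$ at which $D^G/D^M\neq0$. Above a neighborhood of $c$, the function $J_M^G(\cdot,f)$ is the orbital integral of a Schwartz function on $\fm$. Indeed, one can take
\[
\beta(X)\int_K\int_{\fn_P}f(k^{-1}(X+U)k)\,v_M(n)\,dU\,dk,\qquad n^{-1}Xn=X+U,\quad n\in N_P(\R),
\]
where $\beta$ is a cutoff function on $\fm/\!/M$ near $c$.

\smallskip
For $\alpha\in\Phi\setminus\Phi_M$, let $M_\alpha\in\cL(M)$ be the group with $\fa_{M_\alpha}=\fa_M\cap\ker\alpha$. Put $n_M(\alpha)=|\lambda(\alpha^\vee)|$, where $\lambda$ generates $\Lambda_M^{M_\alpha}$, and put $b_\alpha(X)=\la\alpha,\alpha\ra/(2\alpha(X)^2)$. Let $\Box$ be the Laplacian of the form, on $\fg$ or on $\ft$. On vectors $u=(u_M)_{M\in\cL(M_T)}$ of smooth functions on $\ft_\reg$, define
\[
(\cD u)_M=\Box u_M-\sum_{\alpha\in\Phi\setminus\Phi_M}n_M(\alpha)\,b_\alpha\,u_{M_\alpha}.
\]
For an invariant polynomial $p$, homogeneous of degree $d$, put
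\begin{equation}\label{eq:Dp}
\cD_p=\frac1{2^dd!}(\ad\cD)^d(p),\qquad\tilde p(Y)=p(2\pi iY).
\end{equation}
With $\Box$ in place of $\cD$, this classical commutator is the constant coefficient operator $\partial(p)$. Hence $\cD_p-\partial(p)$ has order less than $d$.

\begin{lem}\label{lem:casimir}
Put $J(f)=(J_M^G(\cdot,f))_M$. Then $J(\partial(p)f)=\cD_pJ(f)$.
\end{lem}

\begin{proof}
Since $J(pf)=pJ(f)$, it suffices to show that $J(\Box f)=\cD J(f)$. Choose root vectors with $\la E_\alpha,E_{-\alpha}\ra=1$, so that $H_\alpha=[E_\alpha,E_{-\alpha}]=\frac12\la\alpha,\alpha\ra\alpha^\vee$. Let $l_Z$ be differentiation along $x\mapsto e^{tZ}x$, extended $\C$-linearly in $Z$. Put $\omega_\alpha=\frac12(l_{E_\alpha}l_{E_{-\alpha}}+l_{E_{-\alpha}}l_{E_\alpha})$.

Let $F(X,x)=f(x^{-1}Xx)$. For $X\in\ft_\reg$, the chain rule gives
\[
\omega_\alpha F=\big(\alpha(X)\partial(H_\alpha)-\alpha(X)^2\partial(E_\alpha)\partial(E_{-\alpha})\big)F .
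\]
Divide by $\alpha(X)^2$ and sum over $\Phi$. Locally $D^{1/2}$ is a multiple of the harmonic polynomial $\prod_{\alpha>0}\alpha$, so
\[
D(X)^{1/2}(\Box f)(x^{-1}Xx)=\Box_\ft\big(D^{1/2}F\big)-D(X)^{1/2}\sum_{\alpha\in\Phi}\alpha(X)^{-2}\omega_\alpha F .
\]
The operator $\omega_\alpha$ is formally symmetric on $T\bs G$, and it remains to compute $\omega_\alpha v_M$.

If $\alpha\in\Phi_M$, then $\omega_\alpha v_M=0$. Otherwise let $\epsilon_P=1$ if $\alpha$ is a root of $P$, and $\epsilon_P=-1$ if not. The operator $l_{E_{\epsilon_P\alpha}}$ kills $v_P$, and $[l_Z,l_{Z'}]=-l_{[Z,Z']}$. Hence
\[
\omega_\alpha v_P=\tfrac14\la\alpha,\alpha\ra\,\epsilon_P\lambda(\alpha^\vee)\,v_P .
\]
Now $\epsilon_P\lambda(\alpha^\vee)v_P$ is the derivative at $t=0$ of the family obtained by adding the segment $[-t\alpha^\vee,t\alpha^\vee]$ to the convex hull. Adding this segment increases the volume by $2t\,n_M(\alpha)v_{M_\alpha}(x)$. So $\omega_\alpha v_M=\frac12\la\alpha,\alpha\ra n_M(\alpha)v_{M_\alpha}$, as required.
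\end{proof}

\subsection{Invariant distributions}

For $f\in C_c^\infty(\fg_\reg)$, the function $J_L^G(\cdot,f)$ lies in $C_c^\infty(\Gamma(\fl))$. As in \cite{W95}, we define $\hat I_M^G(X,\cdot)$ on $C_c^\infty(\Gamma(\fg))$ by the recursion
\begin{equation}\label{eq:def}
J_M^G(X,\hat f)=\sum_{L\in\cL(M)}\hat I_M^L\big(X,J_L^G(\cdot,f)\big),\qquad f\in C_c^\infty(\fg_\reg).
\end{equation}
To justify this, apply (F1) to the left side minus the terms with $L\ne G$. The contribution of each $Q\neq G$ vanishes by \eqref{eq:def} for $M_Q$. So the difference is an invariant distribution on $\fg_\reg$, and it factors through $J_G^G$. By invariance it is independent of $K$, and therefore unchanged when $(M,X)$ is conjugated. It is smooth in $X$.

We use the same letter for $\vp\in C_c^\infty(\Gamma(\fg))$ and its pull-back to $\Gamma(\fl)$, extended by zero. A \emph{phase} for $\vp$ is a real function $h$, defined near the support of $\vp$, which in Cartan coordinates is locally the sum of $q$ and an affine function. Put $\vp_t=t^{r/2}\psi(-th)\vp$.

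\begin{pro}\label{pro:I}
\begin{enumerate}
\item In the situation of \textup{(F2)}, $\hat I_M^G(X,\vp)=\sum_Ld_R^G(M,L)\hat I_R^L(X,\vp)$.
\item The vector $\hat I^G(\vp)=(\hat I_M^G(\cdot,\vp))_M$ satisfies $\cD_p\hat I^G(\vp)=\hat I^G(\tilde p\vp)$.
\item For $\vp$ supported in a fixed compact set, $\hat I_M^G(X,\vp)=O(\|\vp\|_{C^N}\varrho(X)^N)$ for some $N$.
\item Let $t\to+\infty$. If $M\neq G$, then $\hat I_M^G(tX,\vp_t)\to0$ for every phase. If $h=q$, then $\psi(-tq(X))\hat I_G^G(tX,\vp_t)\to\vp(X)$.
\item The function $\hat I_M^G(\cdot,\vp)$ has the property stated in \textup{(F4)}.
\end{enumerate}
\end{pro}

\begin{proof}
Take $f=\vp g$, where $g\in C_c^\infty(\fg_\reg)$ has orbital integral $1$ on a given compact set containing the support of $\vp$. Then $J_G^G(\cdot,f)=\vp$. Parts (3) and (5) follow from (F3), (F4) and \eqref{eq:def} by induction. So does (2), by Lemma \ref{lem:casimir}: we have $\partial(p)\hat f=(\tilde pf)^\wedge$, and on vectors supported on $\{M\subset L\}$ the operators $\cD$ for $G$ and for $L$ agree.

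For (1), we claim that
\begin{align*}
\sum_{M_1\supset M}\ \sum_{R\subset S\subset M_1}d_R^{M_1}(M,S)\,\hat I_R^S\big(X,J_{M_1}^G(\cdot,f)\big)
&=\sum_{R\subset S\subset L}d_R^G(M,L)\,\hat I_R^S\big(X,J_S^L(\cdot,f_{Q_L})\big)\\
&=J_M^G(X,\hat f).
\end{align*}
For the first equality, apply (F2) to $S\subset M_1$, using a point of $(\xi+\fa_M)\cap\fa_S$ in place of $\xi$. This selects the same groups $Q_L$. In a nonzero term $M_1$ is determined by $\fa_{M_1}=\fa_M\cap\fa_S$, and $d_R^{M_1}(M,S)d_S^G(M_1,L)=d_R^G(M,L)$ by \eqref{eq:exact}. The second equality is \eqref{eq:def} for $L$, followed by (F2). Now compare with \eqref{eq:def} for $G$. The terms with $M_1\ne G$ agree by induction, and hence so do those with $M_1=G$.

For (4), put $f_t=t^{r/2}\psi(-th)f$ and $n=\dim\fg$. Then $J_M^G(tX,\widehat{f_t})$ equals
\[
\gamma(\fg)\,t^{n/2}D(X)^{1/2}\int_{T\bs G}v_M(x)\int_\fg f(x^{-1}Yx)\,\psi\big(t(\la X,Y\ra-h(Y))\big)\,dY\,dx .
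\]
For $x$ outside a compact subset of $T\bs G$, integration by parts bounds the inner integral by $O((t\|x^{-1}Xx\|)^{-N})$ for every $N$. For the remaining $x$ we use stationary phase.

The critical points are the solutions of $\nabla h(Y)=X$. They lie in $\ft$, since $\nabla h(Y)$ commutes with $Y$. By equivariance, the Hessian of $h$ at such a point is the identity on $\ft$ and $\ad X(\ad Y)^{-1}$ on $\ft^\perp$. Its determinant has absolute value $D(X)/D(Y)$. Hence
\[
J_M^G(tX,\widehat{f_t})=\sum_{\nabla h(Y)=X}\eta^G(Y)\,\psi\big(t(\la X,Y\ra-h(Y))\big)\,J_M^G(Y,f)+o(1),
\]
where $\eta^G(Y)$ is $\gamma(\fg)$ divided by the Weil constant of the Hessian.

If $M=G$ and $h=q$, then $Y=X$ and $\eta^G=1$, which gives the second limit. In general $\eta^G=\eta^M$, because both forms are split on $\fn_P\oplus\fn_{\bar P}$. Applying the same formula on $\fm$ shows that $\hat I_M^M(tX,J_M^G(\cdot,f_t))$ has the same main term. The first limit now follows from \eqref{eq:def} by induction.
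\end{proof}

\subsection{The local trace formula}

The two propositions below are real versions of results of \cite{W95}. That the invariant trace formula carries over to $\R$ is also noted in \cite[(5.1.8)]{Cg}. We include the proofs.

Fix a measure on $\fa_G$, which determines one on each $\fa_M$. Let $\tau(X)$ be $(-1)^{\dim\fa_{M_X}}$ times the volume of the compact kernel of $T_X(\R)\to\fa_{M_X}$. Fix a minimal Levi subgroup $M_0$ preserved by the Cartan involution, and let $W_0^M$ be the relative Weyl group of $M\supset M_0$. Let $v_M(x_1,x_2)$ be the volume of the convex hull of the points $H_{\bar P}(x_2)-H_P(x_1)$. It is symmetric, and left invariant under $M(\R)$ in each variable. Put
\begin{gather*}
J_M(Y,f_1;X,f_2)=D(Y)^{1/2}D(X)^{1/2}\iint f_1(x_1^{-1}Yx_1)f_2(x_2^{-1}Xx_2)\,v_M(x_1,x_2)\,dx_1dx_2,\\
J(f_1,f_2)=\sum_{M\in\cL(M_0)}\frac{|W_0^M|}{|W_0^G|}\int_{\Gamma_{\mathrm{ell}}(\fm)}\tau(X)\,J_M(X,f_1;X,f_2)\,dX,
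\end{gather*}
where $\Gamma_{\mathrm{ell}}(\fm)$ is the set of classes with $M_X=M$.

\begin{pro}\label{pro:ltf}
For $f_1,f_2\in\cS(\fg)$, one has $J(\hat f_1,f_2)=J(f_1,\hat f_2)$.
\end{pro}

\begin{proof}
Fix a regular $H_0\in\fa_{M_0}$. Let $u_t$ be the characteristic function of the set of $k_1mk_2$ with $k_i\in K$, $m\in M_0(\R)$, and $H_{M_0}(m)$ in the convex hull of $W_0^G\cdot tH_0$ modulo $\fa_G$. Put $A=\exp\fa_G$ and
\[
I_t(f_1,f_2)=\int_{A\bs G}u_t(x)\int_\fg f_1(X)f_2(x^{-1}Xx)\,dX\,dx .
\]
Clearly $I_t(\hat f_1,f_2)=I_t(f_1,\hat f_2)$. By the Weyl integration formula, $I_t$ is given by the formula for $J$ with $\tau(X)v_M(x_1,x_2)$ replaced by $U_t=\int_{A\bs T_X}u_t(x_1^{-1}yx_2)\,dy$.

For $P\in\cP(M)$, let $H_{0,P}$ be the projection to $\fa_M$ of a $W_0^G$-conjugate of $H_0$ that is dominant for a minimal parabolic subgroup of $P$. Let $V_t$ be $|\tau(X)|$ times the number attached to the $(G,M)$-family $\exp\lambda(tH_{0,P}+H_P(x_1)-H_{\bar P}(x_2))$. It is a polynomial in $t$ with constant term $(-1)^{\dim\fa_G}\tau(X)v_M(x_1,x_2)$.

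Arthur's geometric lemma (\cite[Lemma 4.4]{A91}), integrated over the compact part of $T_X$, gives $\epsilon>0$ such that $U_t-V_t=O(e^{-\epsilon t})$ when $\ell(x_1),\ell(x_2)\le\epsilon t$. Without this restriction, both terms are $O((t+\ell(x_1)+\ell(x_2))^r)$. Hence in all cases
\[
U_t-V_t=O\big(t^{-1}(\ell(x_1)+\ell(x_2))^{r+1}\big),\qquad t\ge1.
\]
By (F3), $I_t(f_1,f_2)$ differs by $O(t^{-1})$ from a polynomial with constant term $(-1)^{\dim\fa_G}J(f_1,f_2)$. Comparing constant terms proves the claim.
\end{proof}

\begin{pro}\label{pro:sym}
The following bilinear form on $C_c^\infty(\Gamma(\fg))$ is symmetric:
\[
B^G(\vp_1,\vp_2)=\int_{\Gamma(\fg)}\tau(X)\,\hat I^G_{M_X}(X,\vp_1)\,\vp_2(X)\,dX .
\]
\end{pro}

\begin{proof}
Let $f_1,f_2\in C_c^\infty(\fg_\reg)$. For fixed $x_2$, (F1) gives
\begin{equation}\label{eq:split}
D(X)^{1/2}\int\hat f_1(x_1^{-1}Xx_1)\,v_M(x_1,x_2)\,dx_1=\sum_{Q\in\cQ(M)}d'_Q(x_2)\,J_M^{M_Q}(X,\hat f_{1,Q}).
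\end{equation}
Expand each term by \eqref{eq:def}, recombine the terms with a given $L$ by (F1), and integrate over $x_2$. This yields
\[
J_M(X,\hat f_1;X,f_2)=\sum_{L\in\cL(M)}\hat I_M^L\big(X,J_L(\cdot,f_1;X,f_2)\big).
\]
Regarding $B^L$ as a distribution on $\Gamma(\fl)^2$, we obtain
\[
J(\hat f_1,f_2)=\sum_{L\in\cL(M_0)}\frac{|W_0^L|}{|W_0^G|}\,B^L\big(J_L(\cdot,f_1;\cdot,f_2)\big).
\]
The left side is symmetric in $f_1,f_2$ by Proposition \ref{pro:ltf}. The terms with $L\ne G$ are symmetric by induction. So the term with $L=G$ is symmetric.
\end{proof}

\subsection{The kernel}

\begin{proof}[Proof of Theorem \ref{thm:kernel}]
Let $\hat i_M^G$ be the distribution kernel of $\hat I_M^G$, and let $X\in\ft_\reg$. If $M\neq M_T$, then only proper Levi subgroups occur in Proposition \ref{pro:I}(1) with $R=M_T$. In this case smoothness and the bound hold by induction.

Put $k=\hat i_{M_T}^G$. By Proposition \ref{pro:I}(2), $(\partial_X(p)-\tilde p(Y))k$ is smooth for every $p$. By Proposition \ref{pro:sym}, so is $(\partial_Y(p)-\tilde p(X))k$. The homogeneous invariant polynomials of positive degree have no common zero on $\ft_\C$ other than $0$. The system is therefore elliptic, and $k$ is smooth.

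By symmetry and Proposition \ref{pro:I}(3), $k(\cdot,Y)$ is $O(\varrho(Y)^N)$ in some local Sobolev norm of negative order. The vector $u=(\hat i_M^G(\cdot,Y))_M$ satisfies
\[
\partial(p)u=\tilde p(Y)u-(\cD_p-\partial(p))u .
\]
Each use of the interior elliptic estimate thus gains one derivative and costs a power of $1+\|Y\|$. The Sobolev embedding gives the pointwise bound. Absolute convergence follows from (F3).

It remains to extend \eqref{eq:expansion} from $C_c^\infty(\fg_\reg)$ to $\cS(\fg)$. Call a tempered distribution \emph{regular} if it is given by a function $F$ with $(1+\|Y\|)^{-N}F\in L^1$ for some $N$. Regular distributions are determined by their restrictions to $\fg_\reg$. If $\mu$ is regular on $\fm_Q$, then $f\mapsto\mu(f_Q)$ is regular on $\fg$, since $K\times\mathfrak q\to\fg$ is submersive almost everywhere.

Both sides of \eqref{eq:expansion} are continuous in $X$. After integration against $\phi\in C_c^\infty(\ft_\reg)$, the right side is regular in $f$. So it suffices to prove that $\mu_\phi(f)=\int\phi(X)J_M^G(X,\hat f)\,dX$ is regular. By (F2) and induction we may assume $M=M_T$. Choose $f_2\in C_c^\infty(\fg_\reg)$ such that $\tau J_G^G(\cdot,f_2)$ is the push-forward of $\phi$ to $\Gamma(\fg)$. By \eqref{eq:split}, $J(\hat f,f_2)$ is the sum of $\mu_\phi(f)$ and terms with $Q\ne G$, which are regular by induction. Finally, $J(\hat f,f_2)=J(f,\hat f_2)$ is regular in $f$ by (F3). Uniqueness is clear from \eqref{eq:def}.
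\end{proof}

\section{Endoscopic transfer}\label{s:endo}

In this section $G$ is quasi-split, with a pinning defined over $\R$. Let $\BT$ be its torus, $\Phi$ its root system and $W$ its Weyl group. We treat the inner forms of $G$ simultaneously.

\subsection{Endoscopic data}

Let $\Theta(G)$ be the set of involutions in the coset $W\sigma$. Each $\theta\in\Theta(G)$ defines a real form $T_\theta$ of $\BT$, with Lie algebra $\ft_\theta$ and split part $\fa_\theta=X_*(\BT)^\theta\otimes\R$. By Kostant's section,
\[
\Sigma(\fg)=\Big(\coprod_{\theta\in\Theta(G)}\ft_{\theta,\reg}\Big)\Big/W .
\]
A root is \emph{real} if $\theta\alpha=\alpha$ and \emph{imaginary} if $\theta\alpha=-\alpha$.

Let $\Phi'\subset\Phi$ be a $\theta$-stable root subsystem with Weyl group $W'$. It determines a pinned quasi-split group $G'$ with torus $\BT$ over $\C$, roots $\Phi'$ and Galois coset $W'\theta$. Then $\Theta(G')\subset\Theta(G)$. Taking all roots that vanish on a subspace of $\fa_\theta$ gives the set $\cL(\theta)$ of Levi subgroups containing $T_\theta$. Each of them is $W$-conjugate to a standard Levi subgroup. The smallest one, $M_\theta$, has the imaginary roots as its roots.

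Fix a finite central subgroup $C\subset G$ defined over $\R$. The same $C$ is used for all the groups $G'$. Let $\cT_\theta$ be the preimage of $\hat\BT^\theta$ in the dual torus of $\BT/C$. Let $Z_G\subset\cT_\theta$ be the common kernel of the coroots; it does not depend on $\theta$. The map $e(\lambda)=\exp(2\pi i\lambda)$ sends $\fa^*_{M}\otimes\C$ onto the identity component $Z_M^0$. In particular $Z_{M_\theta}^0=\cT_\theta^0$.

For $s\in\cT_\theta$, put $\Phi_s=\{\alpha:\alpha^\vee(s)=1\}$. The subsystems $\Phi_s$ and $\Phi_s\cap\Phi_M$ define endoscopic groups $G_s$ and $M_s$, and every endoscopic datum arises in this way up to equivalence. Call $s$ \emph{$M$-elliptic} if $\fa_{M_s}=\fa_M$, and let $\delta_M$ be the characteristic function of this condition. Every $s$ is $M_\theta$-elliptic. The set of $G$-elliptic elements is finite modulo $Z_G^0$. The map $L\mapsto L_s$ is a bijection from $\{L\in\cL(\theta):\delta_L(s)=1\}$ onto the set of Levi subgroups of $G_s$ containing $T_\theta$.

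For a function $F(s)$ on $\cT_\theta/Z_G^0$ and $\kappa\in\cT_\theta$, define the mean
\[
\av_M^G(\kappa;F)=[\Lambda_M^G:\Lambda']^{-1}\sum_{\lambda\in(\Lambda_M^G\otimes\C)/\Lambda'}F(\kappa e(\lambda)).
\]
Here $\Lambda'\subset\Lambda_M^G$ is any sublattice of finite index with $e(\Lambda')\subset Z_G^0$. In all our uses the sum is finite, and $s$ denotes the variable of $F$. The exact sequence \eqref{eq:exact} gives
\begin{equation}\label{eq:fubini}
\av_M^G(\kappa;F)=\av_M^L\big(\kappa;\av_L^G(\cdot\,;F)\big),\qquad L\in\cL(M).
\end{equation}
If $d_R^G(M,L)\neq0$ and $F$ is $Z_L^0$-invariant, a change of lattice gives
\begin{equation}\label{eq:change}
\av_M^G(\kappa;F)=d_R^G(M,L)\,\av_R^L(\kappa;F).
\end{equation}

\subsection{Transfer factors}

Let $G^z$ run over Kaletha's rigid inner twists of $G$, indexed by the finite set $H^1(u\to\mathcal W,C\to G)$ (\cite{Ka}). Put $\boldsymbol\Gamma(\fg)=\coprod_z\Gamma(\fg^z)$. Let $\fb$ be the Borel subalgebra of the pinning, and let $E_-$ be the sum of the opposite simple root vectors. In each stable class we take as base point the rational class that meets $E_-+\fb$.

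\smallskip
(T1) The elements of $\boldsymbol\Gamma(\fg)$ above $X\in\ft_{\theta,\reg}$ are parametrized by the characters $\chi$ of $\pi_0(\cT_\theta)$. Write them $X_\chi$. The restriction of $\chi$ to $Z_G$ depends only on the twist containing $X_\chi$ (\cite[\S 5.1 and Corollary 5.4]{Ka}).

(T2) For $G$-regular $Y\in\ft_{\theta'}$ with $\theta'\in\Theta(G_s)$, put $\Delta_s(Y,Y_\chi)=\chi(s)$. On each twist, this is a normalization of the Langlands--Shelstad factor. On $G$ itself this is Kottwitz's theorem (\cite[Theorem 5.1]{Ko}). The extension to the twists is \cite[Proposition 5.6]{Ka}, which concerns only the cohomological term of the factor, and that term is the same for groups and Lie algebras. Relative factors over $\R$ are signs, so the convention $s$ or $s^{-1}$ is immaterial.

(T3) For a standard Levi subgroup $M$ and $G$-regular $X$, the natural map $\boldsymbol\Gamma(\fm)\to\boldsymbol\Gamma(\fg)$ sends $X_\chi$ to $X_\chi$. By functoriality of twisting, it is enough to compare base points. If $X\in E_-^M+(\fb\cap\fm)$, then $X+E_--E_-^M$ lies in $E_-+\fb$. It also lies in $X+\fn_{\bar P}$, so it is $N_{\bar P}(\R)$-conjugate to $X$.

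\smallskip
We describe $\vp\in C_c^\infty(\boldsymbol\Gamma(\fg))$ by its finite Fourier transform
\[
\vp(X,\kappa)=\sum_\chi\chi(\kappa)\vp(X_\chi),\qquad X\in\ft_{\theta,\reg},\ \kappa\in\cT_\theta .
\]
This function is $W$-invariant and locally constant in $\kappa$. By (T2), the transfer of $\vp$ to $G_s$ is $\vp^s=\vp(\cdot,s)$. By (T3), pull-back to a Levi subgroup is restriction of $\vp(\cdot,\cdot)$. Each $M\in\cL(\theta)$ determines a Levi subgroup $M^\chi\supset T_{X_\chi}$ of the twist $G^\chi$ containing $X_\chi$, and we put
\[
\hat I_M^G(X,\kappa;\vp)=\sum_\chi\chi(\kappa)\,\hat I_{M^\chi}^{G^\chi}(X_\chi,\vp).
\]
Parts (1) and (2) of Proposition \ref{pro:I} hold for these sums, for each fixed $\kappa$.

\subsection{Stable distributions}

For $\phi\in C_c^\infty(\Sigma(\fg))$, let $\tilde\phi(X,\kappa)$ be $\phi(X)$ if $\kappa\in Z_G\cT_\theta^0$, and $0$ otherwise.

\begin{defin}
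For $M\in\cL(\theta)$, $X\in\ft_{\theta,\reg}$ and $M$-elliptic $\kappa$, put
\[
E_M^G(X,\kappa;\vp)=\av_M^G\big(\kappa;\ \delta_G(s)\,\hat S_{M_s}^{G_s}(X,\vp^s)\big).
\]
The distributions $\hat S_M^G(X,\cdot)$ on $\Sigma(\fg)$ are defined, by induction on $|\Phi|$, by the requirement
\begin{equation}\label{eq:defS}
\hat I_M^G(X,1;\tilde\phi)=E_M^G(X,1;\tilde\phi).
\end{equation}
\end{defin}

This makes sense because the elements $s\in Z_G$ contribute exactly $\hat S_M^G(X,\phi)$ to the right side, while every other $G_s$ has fewer roots.

Let $X_0\in\ft_\theta$ be a point where only the roots $\pm\alpha$ vanish, with $\alpha$ imaginary. Near $X_0$, the quotient of $\ft_\theta\cup\ft_{s_\alpha\theta}$ by the reflection $s_\alpha$ is a manifold. Its coordinates are $y=\alpha^2$ and the component along $\ker\alpha$, and $\ft_\theta$ is the side $y\le0$. A function on $\{y\ne0\}$ is of \emph{jump type} if it equals
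\[
a+\max(0,-y)^{1/2}\,b
\]
with $a$ and $b$ smooth across $y=0$.

Stable orbital integrals of Schwartz functions are of jump type. This restates the stable form of Harish-Chandra's jump relations (\cite{Sh79,Bo}). Indeed, with our measures $J_G^\st(\cdot,f)$ is a constant multiple of the density of the push-forward of $f\,dX$ to $\fg/\!/G$. Semisimple descent then reduces the assertion to the push-forward by the Killing forms of $\mathfrak{sl}_2(\R)$ and $\mathfrak{su}_2$. We also use the existence of Schwartz transfers for $\Delta_s$, which rests on the work of Shelstad and Bouaziz (\cite{Sh82,Bo}; see \cite[Theorem 1.0.1]{CL}).

\begin{lem}\label{lem:S}
\begin{enumerate}
\item $\hat S_M^G$ has a smooth kernel $\hat s_M^G$ satisfying the bound of Theorem \ref{thm:kernel}.
\item Parts \textup{(3)} and \textup{(4)} of Proposition \ref{pro:I} hold for $\hat I_M^G(X,\kappa;\vp)$, $E_M^G(X,\kappa;\vp)$ and $\hat S_M^G(X,\phi)$, with phases defined on $\Sigma(\fg)$. For $M=G$ the limits are $\vp(X,\kappa)$, $\vp(X,\kappa)$ and $\phi(X)$.
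\item At $X_0$, the function $\hat S_M^G(\cdot,\phi)$ is of jump type. The functions $\hat I_M^G(\cdot,\kappa;\vp)$ and $E_M^G(\cdot,\kappa;\vp)$ are of jump type if $\alpha\in\Phi_\kappa$, and extend smoothly on $\ft_\theta$ otherwise.
\end{enumerate}
\end{lem}

\begin{proof}
For $\hat I_M^G$, the analogues of (1) and (2) were proved in Section \ref{s:woi}. By Proposition \ref{pro:I}(5), (T3) and the existence of transfer, $\hat I_M^G(\cdot,\kappa;\vp)$ agrees near $X_0$ with a stable orbital integral on $\fm_\kappa$. Since $\alpha\in\Phi_M$, this proves (3) for $\hat I_M^G$.

The assertions for $\hat S_M^G$ and $E_M^G$ follow by induction from their definitions. For (2), note that $M_s=G_s$ with $s$ elliptic forces $M=G$, and then the mean has the single term $s=\kappa$. For (3), note that $\alpha^\vee(s)=\alpha^\vee(\kappa)$ for $s\in\kappa Z_M^0$, and that $X_0$ is regular for $G_s$ when $\alpha\notin\Phi_s$.
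\end{proof}

\section{The weighted identity}\label{s:id}

We keep the notation of Section \ref{s:endo} and prove Theorem \ref{thm:main} in the following form. On vectors indexed by $\cL(\theta)$, put
\[
(\cD^\st u)_M=\Box u_M-\sum_{\alpha\in\Phi\setminus\Phi_M}b_\alpha\,u_{M_\alpha},
\]
and define $\cD_p^\st$ as in \eqref{eq:Dp}.

\begin{thm}\label{thm:model}
For $M\in\cL(\theta)$ and $M$-elliptic $\kappa\in\cT_\theta$,
\[
\hat I_M^G(X,\kappa;\vp)=E_M^G(X,\kappa;\vp).
\]
Moreover, the stable distributions have the following properties.
\begin{itemize}
\item[(S1)] With $R=M_\theta$, one has $\hat S_M^G(X,\phi)=\sum_L\hat S_R^L(X,\phi)$, summed over the $L\in\cL(\theta)$ with $d_R^G(M,L)\ne0$.
\item[(S2)] The vector $\hat S^G(\phi)=(\hat S_M^G(\cdot,\phi))_M$ satisfies $\cD_p^\st\hat S^G(\phi)=\hat S^G(\tilde p\phi)$.
\item[(S3)] The following bilinear form is symmetric:
\[
B^G_\st(\phi_1,\phi_2)=\sum_{\theta\in\Theta(G)}\Big(-\frac2\pi\Big)^{\dim\fa_\theta}\int_{\ft_\theta}\hat S^G_{M_\theta}(X,\phi_1)\,\phi_2(X)\,dX .
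\]
\end{itemize}
\end{thm}

\subsection{A uniqueness lemma}

The next lemma is a two-variable form of the argument by which Harish-Chandra controls the exponents of tempered eigendistributions.

\begin{lem}\label{lem:unique}
Let $\eps$ be a smooth function on $\ft_{\theta,\reg}\times\ft_{\theta',\reg}$. For $\phi$ supported in a small ball in $\ft_{\theta',\reg}$, put $\eps(X,\phi)=\int\eps(X,Y)\phi(Y)\,dY$. Assume that $\eps$ satisfies \textup{(i)--(iv)} below, and that $(Y,X)\mapsto\eps(X,Y)$ satisfies \textup{(i)} and \textup{(ii)}.
\begin{itemize}
\item[(i)] $\partial_X(p)\eps=\tilde p(Y)\eps$ for all $W$-invariant polynomials $p$.
\item[(ii)] Let only the imaginary roots $\pm\alpha$ vanish at $X_0$. Then either $\eps(X,\phi)$ extends smoothly near $X_0$ for all $\phi$, or $\operatorname{sgn}(\alpha(X)/i)\,\eps(X,\phi)$ does.
\item[(iii)] For each regular $X$ and each small ball, there is $N$ such that $\eps(tX,\phi)=O(t^N\|\phi\|_{C^N})$ for $t\geq1$.
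\item[(iv)] $\eps(tX,\phi_t)\to0$ for $h=q$. If $T_\theta$ has a real root, this holds for every phase.
\end{itemize}
Then $\eps=0$.
\end{lem}

\begin{proof}
For regular $Y$, the local solutions of (i) are the linear combinations of the $|W|$ functions $\psi(\la X,wY\ra)$ (\cite[Part I]{V}). So on each connected component of the domain,
\[
\eps(X,Y)=\sum_{w\in W}c_w(Y)\,\psi(\la X,wY\ra),
\]
with $c_w$ smooth. These exponentials are independent over the polynomials in $X$. The equation for the Laplacian in $Y$ therefore gives $\Box c_w+4\pi i\,\partial_{w^{-1}X}c_w=0$ for $X$ in an open set. Hence each $c_w$ is constant.

Only real and imaginary roots vanish on real hyperplanes. Let $c_w^\pm$ be the coefficients on the two sides of an imaginary wall in $\ft_\theta$. By (ii), for one choice of sign the analytic function
\[
\sum_w(c_w^+\mp c_w^-)\int\psi(\la X,wY\ra)\phi(Y)\,dY
\]
is flat at $X_0$, and so vanishes identically. Thus $c_w^+=\pm c_w^-$. The same applies in $Y$. Consequently, if $U\subset\ft_\theta$ and $U'\subset\ft_{\theta'}$ are chambers for the \emph{real} roots, the set of $w$ with $c_w\ne0$ is constant on the regular part of $U\times U'$. Suppose that it contains $w_0$.

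We claim that $\beta(X,Y)=\operatorname{Im}\la X,w_0Y\ra$ is non-negative on $U\times U'$. Suppose that $\beta(X,Y_0)<0$ at a regular pair. Choose $v\in\ft_{\theta'}$ such that the numbers $\la X,wv\ra$ are distinct, and a bump function $\phi_0\geq0$ near $Y_0$. Put
\[
\phi=\prod_{w\ne w_0}\big(\partial_v+2\pi it\la X,wv\ra\big)\Big(\psi\big(-t\operatorname{Re}\la X,w_0\,\cdot\,\ra\big)\phi_0\Big).
\]
Integration by parts shows that $\eps(tX,\phi)$ is a nonzero constant times $t^{|W|-1}\int e^{-2\pi t\beta(X,Y)}\phi_0(Y)\,dY$. This grows exponentially, whereas $\|\phi\|_{C^N}$ grows polynomially. That contradicts (iii) and proves the claim.

The chamber $U$ is stable under translation by the common kernel of the real roots. Hence the bilinear form $\beta$ vanishes when $X$ lies in this kernel, and likewise for $Y$. The real coroots span complements to these kernels. For real roots $\alpha$ of $T_\theta$ and $\alpha'$ of $T_{\theta'}$, the number
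\[
\la\alpha^\vee,w_0\alpha'^\vee\ra=\tfrac12\la\alpha^\vee,\alpha^\vee\ra\,\alpha(w_0\alpha'^\vee)
\]
is real. So $\beta=0$, which means that $w_0\ft_{\theta'}=\ft_\theta$. This holds for every $w$ with $c_w\neq0$.

Finally, choose regular $Y_0\in U'$ and $X\in U$. If $T_\theta$ has no real root, then $U=\ft_\theta$ and we take $X=w_0Y_0$. Put $h(Y)=q(Y)+\la w_0^{-1}X-Y_0,Y\ra$. The function $\la X,wY\ra-h(Y)$ is stationary only at $Y_0+w^{-1}X-w_0^{-1}X$. For $\phi$ supported near $Y_0$, stationary phase gives $|\eps(tX,\phi_t)|\to|c_{w_0}\phi(Y_0)|$. This contradicts (iv).
\end{proof}

\subsection{Proof of Theorem \ref{thm:model}}

We assume the theorem for all groups with fewer roots than $G$. Put $\eps_M=\hat I_M^G-E_M^G$ and $R=M_\theta$.

\subsubsection{Descent}

Let $M\neq R$. Let $E'$ be obtained from $E_M^G(X,\kappa;\vp)$ by replacing each $\hat S_{M_s}^{G_s}$ with the right side of (S1) for $G_s$. By induction, only the terms with $s\in Z_G$ can change.

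The Levi subgroups of $G_s$ that occur are the $L_s$ with $\delta_L(s)=1$ and $d_R^G(M,L)\ne0$. For $s\in\kappa Z_M^0$, these two conditions already imply $\delta_G(s)=1$, because $\fa_{G_s}\subset\fa_M\cap\fa_L=\fa_G$. Therefore \eqref{eq:change} gives
\[
E'=\sum_{d_R^G(M,L)\neq0}\av_M^G\big(\kappa;\delta_L(s)\hat S_{R_s}^{L_s}(X,\vp^s)\big)=\sum_Ld_R^G(M,L)\,E_R^L(X,\kappa;\vp).
\]
All these $L$ are proper. By induction and Proposition \ref{pro:I}(1), $E'=\hat I_M^G(X,\kappa;\vp)$. Taking $\kappa=1$ and $\vp=\tilde\phi$, and comparing with \eqref{eq:defS}, we obtain (S1) for $G$; it is trivial for $M=R$. Hence $E'=E_M^G$, and
\begin{equation}\label{eq:vanish}
\eps_M(X,\kappa;\vp)=0\qquad\text{for }X\in\ft_{\theta,\reg}\text{ and }M\ne M_\theta .
\end{equation}

\subsubsection{Differential equations}

Consider vectors $u=(u_{M,\kappa})$ of smooth functions on $\ft_{\theta,\reg}$, indexed by $M\in\cL(\theta)$ and the $M$-elliptic $\kappa\in\cT_\theta/Z_M^0$. Put
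\[
(\cD^\cE u)_{M,\kappa}=\Box u_{M,\kappa}-\sum_{\alpha\in\Phi\setminus\Phi_M}b_\alpha\,\av_M^{M_\alpha}\big(\kappa;\mathbf 1_{\alpha\in\Phi_s}\,u_{M_\alpha,s}\big).
\]
This is defined because $s\in\kappa Z_M^0$ is $M_\alpha$-elliptic when $\alpha\in\Phi_s$. Define $\cD_p^\cE$ as in \eqref{eq:Dp}.

The equation $\alpha^\vee(\kappa e(\lambda))=1$ has exactly $n_M(\alpha)$ solutions in $(\Lambda_M^{M_\alpha}\otimes\C)/\Lambda_M^{M_\alpha}$. So $\cD^\cE$ acts as $\cD$ on vectors that come from locally constant functions of $\kappa$. Proposition \ref{pro:I}(2) now gives $\cD_p^\cE\hat I^G(\vp)=\hat I^G(\tilde p\vp)$.

Next let $\Psi=(\Psi^s)$ be any family, indexed by the $G$-elliptic $s\in\cT_\theta/Z_G^0$, in which $\Psi^s$ is a vector indexed by the Levi subgroups of $G_s$ containing $T_\theta$. Put $(\mathsf E\Psi)_{M,\kappa}=\av_M^G(\kappa;\delta_G(s)\Psi^s_{M_s})$. For $s\in\kappa Z_M^0$ and $\alpha\in\Phi_s\setminus\Phi_M$, we have $(M_s)_\alpha=(M_\alpha)_s$. Hence \eqref{eq:fubini} with $L=M_\alpha$ gives $\mathsf E\,\cD^\st=\cD^\cE\mathsf E$. Since $\mathsf E$ commutes with multiplication by $p$, we get $\mathsf E\,\cD_p^\st=\cD_p^\cE\mathsf E$.

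By \eqref{eq:vanish}, $\cD^\cE$ acts on the vector $\eps$ as $\Box$, and so $\cD_p^\cE$ acts on it as $\partial(p)$. Combining these facts,
\[
\partial(p)\eps(\vp)-\eps(\tilde p\vp)=-\mathsf E\Psi,\qquad\text{where }\Psi^s=\cD_p^\st\hat S^{G_s}(\vp^s)-\hat S^{G_s}(\tilde p\vp^s).
\]
By induction $\Psi^s=0$ for $s\notin Z_G$. For $\vp=\tilde\phi$, the $(M,1)$ component of the left side vanishes by \eqref{eq:defS}. This proves (S2) for $G$. Hence $\Psi=0$ for every $\vp$, and
\begin{equation}\label{eq:pde}
\partial(p)\,\eps_R(X,\kappa;\vp)=\eps_R(X,\kappa;\tilde p\vp).
\end{equation}

\subsubsection{Symmetry}

Let $B=\sum_zB^{G^z}$, which is symmetric by Proposition \ref{pro:sym}. Write $\tau_\theta$ for the value of $\tau$ on $\ft_{\theta,\reg}$. Plancherel's formula for $\pi_0(\cT_\theta)$ gives
\[
B(\vp_1,\vp_2)=\frac1{|W|}\sum_\theta\frac{\tau_\theta}{|\pi_0(\cT_\theta)|}\int_{\ft_\theta}\sum_{\kappa\in\pi_0(\cT_\theta)}\hat I^G_{M_\theta}(X,\kappa;\vp_1)\,\vp_2(X,\kappa^{-1})\,dX .
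\]
Define $B^\cE$ by the same formula with $E$ in place of $\hat I$. Let $m_\theta$ be the index in $\Lambda_{M_\theta}^G$ of the image of $X^*(\BT/C)^\theta$. Then
\[
\sum_{\kappa\in\pi_0(\cT_\theta)}\av_{M_\theta}^G(\kappa;F)=m_\theta^{-1}\sum_{s\in\cT_\theta/Z_G^0}F(s).
\]
We claim that, for a constant $c\ne0$ independent of $\theta$,
\begin{equation}\label{eq:volume}
\frac{\tau_\theta}{m_\theta\,|\pi_0(\cT_\theta)|}=c\,\Big(-\frac2\pi\Big)^{\dim\fa_\theta}.
\end{equation}

Up to a factor independent of $\theta$, the number $|\tau_\theta|/m_\theta$ is the volume of the maximal compact subgroup of $T_\theta(\R)$ when $\fa_\theta$ is measured by the lattice dual to $X^*(\BT/C)^\theta$. The index $k$ of $X^*(\BT/C)^\theta$ in $X^*(\BT)^\theta$ is the degree of the covering $\cT_\theta^0\to(\hat\BT^\theta)^0$. Thus $k\,|\pi_0(\cT_\theta)|=|C|\,|\pi_0(\hat\BT^\theta)|$, and we may assume $C=1$.

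The measure on $T_\theta(\R)$ is a fixed multiple of $|\bigwedge_id\log x_i|$, where $(x_i)$ is a basis of $X^*(\BT)$. Every real torus is a product of copies of $\R^\times$, $\mathrm U(1)$ and $\C^\times$. For these, the compact volume divided by $|\pi_0(\hat\BT^\theta)|$ is $2$, $\pi$ and $2\pi$ respectively. In each case this equals $\pi^r(2/\pi)^{\dim\fa_\theta}$, which proves \eqref{eq:volume}.

Now group the pairs $(s,\theta)$ according to $(s,W_s\theta)$, where $W_s$ is the Weyl group of $\Phi_s$. Since $W_s$ fixes $s$, the $\theta$ in one group run over $\Theta(G_s)$. We obtain
\[
B^\cE(\vp_1,\vp_2)=\frac c{|W|}\sum_{(s,W_s\theta)}B_\st^{G_s}\big(\vp_1^s,\vp_2^{s^{-1}}\big),
\]
where $s$ is $G$-elliptic and taken modulo $Z_G^0$. The terms with $s\notin Z_G$ have a symmetric sum, by induction and the substitution $s\mapsto s^{-1}$.

The function $\tilde\phi$ is invariant under translation by $Z_G$. By (T1), so is $\eps_{M_\theta}(X,\kappa;\tilde\phi)$ as a function of $\kappa$. It therefore vanishes on $Z_G\cT_\theta^0$, by \eqref{eq:defS}. Hence $B(\tilde\phi_1,\tilde\phi_2)=B^\cE(\tilde\phi_1,\tilde\phi_2)$. In $B^\cE(\tilde\phi_1,\tilde\phi_2)$, each term with $s\in Z_G$ is $B_\st^G(\phi_1,\phi_2)$. This proves (S3) for $G$. It follows that $B^\cE$, and hence $B-B^\cE$, is symmetric on all test functions.

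\subsubsection{End of the proof}

By Theorem \ref{thm:kernel} and Lemma \ref{lem:S}(1), we can write
\[
\eps_{M_\theta}(X,\kappa;\vp)=\int_{\Sigma(\fg)}\sum_{\kappa'\in\pi_0(\cT_{\theta'})}\eps(X,\kappa;Y,\kappa')\,\vp(Y,\kappa')\,dY\qquad(Y\in\ft_{\theta',\reg}),
\]
with a smooth kernel. The symmetry of $B-B^\cE$ says that $\eps(X,\kappa;Y,\kappa')$ is a nonzero constant times $\eps(Y,\kappa'^{-1};X,\kappa^{-1})$. So it suffices to check conditions (i)--(iv) of Lemma \ref{lem:unique} in the first variable, for all $\theta,\theta',\kappa,\kappa'$.

Condition (i) is \eqref{eq:pde}. Conditions (iii) and (iv) follow from Lemma \ref{lem:S}(2), since $M_\theta\neq G$ when there is a real root. For (ii) we use Lemma \ref{lem:S}(3). If $\alpha\notin\Phi_\kappa$, the function extends smoothly. If $\alpha\in\Phi_\kappa$, it is of jump type. It vanishes for $y>0$ by \eqref{eq:vanish}, because $M_\theta\ne M_{s_\alpha\theta}$. So on $\ft_\theta$ it equals $a+|\alpha|b$ with $a$ flat along the wall, and its product with $\operatorname{sgn}(\alpha/i)$ is smooth.

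Lemma \ref{lem:unique} gives $\eps_{M_\theta}=0$. With \eqref{eq:vanish}, this completes the proof. \qed

\subsection{Consequences}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $G$ now denote the quasi-split inner form of the given group, and take for $C$ the center of its derived group. The given pair is then $(G^z,M^z)$, for a standard Levi subgroup $M$ and a cocycle $z$ with values in $M$ (\cite[\S 3]{Ka}). The map $H^1(\R,M^z)\to H^1(\R,G^z)$ has trivial kernel, so $M^z$ is the only twist of $M$ that maps to $G^z$. Represent $X'$ by $X\in\ft_{\theta,\reg}$, and lift $s_M$ to $\kappa\in\cT_\theta$. Both sides of \eqref{eq:main} are linear in $\Delta$, so we may use the normalization (T2).

Let $\vp$ be supported on $\Gamma(\fg^z)$. By (T3), $\hat I_M^G(X,\kappa;\vp)$ is the integral of the left side of \eqref{eq:main} against $\vp$. For $s\in\kappa Z_M^0$, the factor $\Delta_s$ extends $\Delta$, since $Z_M^0$ lies in the identity component of $\cT_{\theta'}$ for every $\theta'\in\Theta(M)$. For the same reason, the character of $Z_G$ attached to $G^z$ in (T1) is trivial on $Z_G\cap Z_M^0$. Thus $\vp^{\kappa e(\lambda)}$ is periodic under $\Lambda_M^G$, and the mean defining $E_M^G$ is a plain sum over
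\[
(\Lambda_M^G\otimes\C)/\Lambda_M^G\simeq Z(\hat M)^\sigma/Z(\hat G)^\sigma
\]
(see \cite[Lemma 1.1]{A99} for this identification). So Theorem \ref{thm:model} gives \eqref{eq:main}.

For a quasi-split group and $M'=M$, identity \eqref{eq:main} determines $\hat s_M^G$ recursively. This proves uniqueness, and shows that $\hat s_M^G$ does not depend on $C$ or on the pinning.
\end{proof}

\begin{rmk}
For $M=G$ and an elliptic datum $H$, identity \eqref{eq:main} is the theorem of Chen and Luo. Their non-elliptic case also follows. By descent, for any $\kappa$ and $R=M_\theta$,
\[
\hat I_G^G(X,\kappa;\vp)=\hat I_R^R(X,\kappa;\vp)=\hat S_{R_\kappa}^{R_\kappa}(X,\vp^\kappa)=\hat S_{G_\kappa}^{G_\kappa}(X,\vp^\kappa).
\]
\end{rmk}

\begin{proof}[Proof of Corollary \ref{cor:main}]
For (1), integrate \eqref{eq:main} against $J_G^G(Y,f)$. The integrals converge by (F3) and Lemma \ref{lem:S}(1).

For (2), the functions $S^H_{L'}$ are finite linear combinations of weighted orbital integrals. So we may define
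\[
\tilde S^H_{L'}(X')=\sum_{L''\in\cL^H(L')}\hat S_{L'}^{L''}(X',S^H_{L''}).
\]
We check \eqref{eq:matching} for the Fourier transforms and the functions $\tilde S$. Take $H=G$ and $L=M$; the other cases differ only in notation. Applying \eqref{eq:expansion}, \eqref{eq:main} and \eqref{eq:matching} in turn gives
\[
\sum_X\Delta(X',X)J_M^G(X,\hat f^G)=\sum_{L\in\cL(M)}\ \sum_{t\in\cE_{M'}(L)}\ \sum_{s\in\cE_{L_t}(G)}\hat S_{M'}^{L_t}\big(X',S^{G_s}_{L_t}\big).
\]
The map $(L,t,s)\mapsto(s,L_t)$ is a bijection onto the pairs $(s,L'')$ with $s\in\cE_{M'}(G)$ and $L''\in\cL^{G_s}(M')$. So the right side is $\sum_s\tilde S^{G_s}_{M'}(X')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ns}]
The map $j$ matches reflections, so corresponding roots differ by real scalars. It therefore identifies the sets $\Theta$ and $\cL(\theta)$, the spaces $\ft_\theta$ with their measures, and the real and imaginary walls. The function $b_\alpha$ and the notion of jump type do not change when $\alpha$ is rescaled. Hence (S1)--(S3) and Lemma \ref{lem:S} read identically for $G_1$ and $G_2$.

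Argue by induction on $|\Phi|$, and put $\eps_M=\hat s_{M_1}^{G_1}-\hat s_{M_2}^{G_2}$. By (S1), $\eps_M$ vanishes for $X\in\ft_{\theta,\reg}$ unless $M=M_\theta$. Then (S2) gives condition (i) of Lemma \ref{lem:unique} for $\eps_{M_\theta}$. Lemma \ref{lem:S} gives (ii)--(iv), as at the end of the proof of Theorem \ref{thm:model}. By (S3), conditions (i) and (ii) also hold in the second variable. Hence $\eps_{M_\theta}=0$.
\end{proof}

\end{document}
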